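\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[top=1in, bottom=1.25in, left=1.10in, right=1.10in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfphi}{\bm{\phi}}
\newcommand{\bfpsi}{\bm{\psi}}
\newcommand{\bfPsi}{\bm{\Psi}}
\newcommand{\bfvarphi}{\bm{\varphi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dx}{\,\mathrm{d}\mathbf{x}}
\newcommand{\dt}{\,\mathrm{d}t}
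\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Oeta}{\mathcal{O}_{\eta}}

\begin{document}

\title[Transport noise excludes contact: a direct proof]{A direct proof that strong transport noise excludes contact in 2D fluid-structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R60; 60H15; 74F10; 76D05}
\keywords{Fluid-structure interaction, visco-elastic shell, transport noise, no-contact}

\begin{abstract}
We study a planar viscous incompressible fluid enclosed by a visco-elastic shell whose velocity is subject to transport noise. Breit and Mensah proved that, for a suitable noise, the shell does not touch itself before a given time, with probability as close to one as desired. We give a short direct proof. It rests on optional stopping, an explicit family of test-functions and Gr\"onwall's lemma, and it uses neither compactness nor the deterministic theory. It also shows that data of finite energy suffice and that the noise need not have high frequencies.
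\end{abstract}

\maketitle

\section{Introduction}

Let a viscous incompressible fluid fill a planar domain $\Oeta$ bounded by a thin elastic shell. The shell is displaced by an amount $\eta$ in the normal direction of a smooth reference curve $\partial\mathcal O$. The fluid obeys the Navier--Stokes equations, and $\eta$ solves a damped beam equation driven by the fluid stress. The model is meaningful only while the shell does not touch itself. This is guaranteed as long as $|\eta|$ stays below the width $L$ of the tubular neighbourhood of $\partial\mathcal O$.

Without noise, strong solutions exist until contact occurs or the geometry degenerates \cite{Br}. For a flat reference configuration, contact was ruled out by Grandmont and Hillairet \cite{GH} for damped beams and by Liu \cite{Liu} for undamped ones. It can occur under a slip condition \cite{TW}. We know of no analogue of \cite{GH} for curved shells.

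\subsection{Transport noise in the shell equation}
Randomly forced fluid-structure systems are studied, for example, in \cite{KC,TC}. Breit, Mensah and Moyo \cite{BMM} instead let the noise transport the structure velocity, and constructed martingale solutions in three dimensions. In two dimensions Breit and Mensah \cite{BM} consider, with $v=\partial_t\eta$,
\begin{equation}\label{eq:strat}
\dd v+\big(\partial_y^4\eta-\partial_y^2v+g_\eta-g\big)\dt=\sqrt\gamma\sum_{k\in\mathbb Z}\sigma_k\,\partial_yv\circ\dd W^k_t .
\end{equation}
Here $g_\eta$ is the load exerted by the fluid, $g$ is a given force, and the $\sigma_k$ are Fourier modes with frequencies $N\le|k|\le N^2$. Their main result \cite[Theorem 3.3]{BM} states that $\gamma$ and $N$ can be chosen so that contact before time $T$ has probability at most $\kappa$.

\subsection{The main result}
We reprove this result in the following stronger form; the precise statement is Theorem \ref{thm:main}.

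\begin{theorem}
Let $\kappa\in(0,1)$, $T>0$ and data of finite energy be given. If $\gamma$ is large enough, then for every $N\in\mathbb N$ and every weak martingale solution the probability of contact up to time $T$ is at most $\kappa$.
\end{theorem}

The proof in \cite{BM}, which is the only earlier one we know, lets $N\to\infty$. It establishes tightness on the moving domain, passes to a deterministic limit, and proves higher regularity and an energy balance for that limit. It then invokes the existence of strong solutions \cite{Br}, weak-strong uniqueness \cite{BMSS} and the Gy\"ongy--Krylov lemma. We need none of these steps, because we estimate the given solution directly.

In It\^o form the noise contributes a viscosity $\gamma$ and a stochastic integral of size $\sqrt\gamma$. The viscosity is used up by the It\^o term in the energy balance, but it dominates in the equation itself. Indeed, if we ignore the fluid and integrate in time, we find
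\[
(1+\gamma)\,\partial_y^2(\eta-\eta_0)=O(1)+O(\sqrt\gamma)
\]
in a weak norm, as long as the energy is bounded. Three observations make this work for the coupled system.
\begin{itemize}
\item The energy is dominated by a non-negative local martingale. Hence it is bounded in probability, uniformly in $\gamma$ and $N$ (Lemma \ref{lem:energy}).
\item There are explicit solenoidal fields which the Piola transform leaves unchanged (Lemma \ref{lem:test}). When we test with them, all fluid terms are controlled by the energy through the Cauchy--Schwarz inequality (Lemma \ref{lem:visc}).
\item The curvature prevents the viscous term from being an exact time derivative. One integration by parts in time and Gr\"onwall's lemma deal with this (Lemma \ref{lem:disp}).
\end{itemize}

\subsection{Regularisation by noise and related ideas}
That transport noise can act as a viscosity was shown by Galeati \cite{Ga}, and Flandoli and Luo \cite{FL} used it to delay blow-up. Our bound for the stochastic integral by Bessel's inequality comes from these works. Flandoli, Galeati and Luo \cite{FGL} replaced compactness by direct estimates in such scaling limits; see \cite{LL} for wave equations. The idea that a large structure viscosity keeps the shell near its initial position is that of \cite{BM}, where it is applied to the deterministic limit.

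The first observation above is Ville's inequality \cite{Vi}, used in the spirit of the stochastic Gr\"onwall lemma \cite{Sch}. Our test fields are a stream-function version of the extension along normal lines from \cite{LR,MS}. Related fields appear in the flat setting in \cite{CDEG,GH}. Test-functions built from the displacement are used in \cite{MS,BM} to gain regularity. No result from these papers is assumed below.

\section{Deterministic framework}

\subsection{Conventions}
We put $I=(0,T)$ and $\Gamma=\R/2\pi\mathbb Z$. Norms without a specified domain are taken over $\Gamma$. We use that $W^{1,2}(\Gamma)$ and $W^{2,2}(\Gamma)$ are algebras, embedded in $C(\Gamma)$ and $C^1(\Gamma)$ respectively. We also use that
\begin{equation}\label{eq:poinc}
\|\xi\|_{L^\infty}\le\sqrt{2\pi}\,\|\partial_y\xi\|_{L^2}\qquad\text{if $\xi\in W^{1,2}(\Gamma)$ has a zero.}
\end{equation}

\subsection{Geometric setup}
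The setting is that of \cite{BM,LR}. The boundary of the bounded domain $\mathcal O\subset\R^2$ is parametrised by an injective map $\bfvarphi\in C^4(\Gamma;\R^2)$ with $\partial_y\bfvarphi\ne0$. Let $\bt=\partial_y\bfvarphi/|\partial_y\bfvarphi|$ be the unit tangent and $\bn$ the outer unit normal. Let $L>0$ be maximal such that
\[
\Lambda(y,s)=\bfvarphi(y)+s\,\bn(y)
\]
is a diffeomorphism from $\Gamma\times(-L,L)$ onto $S_L$, where $S_\alpha=\{\bx:\operatorname{dist}(\bx,\partial\mathcal O)<\alpha\}$. Its inverse is written $(y(\bx),s(\bx))$. Since $\partial_y\bn$ is parallel to $\bt$, we have
\begin{equation}\label{eq:J}
\partial_y\Lambda=J\,\bt,\qquad\partial_s\Lambda=\bn,\qquad J(y,s)=a(y)+s\,b(y)>0,
\end{equation}
where $a=|\partial_y\bfvarphi|$ and $b=\partial_y\bn\cdot\bt$ belong to $C^2(\Gamma)$.

For $\zeta\in C^1(\Gamma)$ with $\|\zeta\|_{L^\infty}<L$, let $\mathcal O_\zeta$ be the domain bounded by the curve $\bfvarphi_\zeta=\bfvarphi+\zeta\bn$. We write $\bn_\zeta$ for its outer unit normal and set $J_\zeta(y)=J(y,\zeta(y))$. From $\partial_y\bfvarphi_\zeta=J_\zeta\bt+\partial_y\zeta\,\bn$ we get
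\begin{equation}\label{eq:flux}
\bn\cdot\bn_\zeta\,|\partial_y\bfvarphi_\zeta|=J_\zeta .
\end{equation}

The Hanzawa transform $\bfPsi_\zeta:\overline{\mathcal O}\to\overline{\mathcal O_\zeta}$ is the identity outside $S_L$, and in $S_L$ it is given by
\begin{equation}\label{eq:hanzawa}
\bfPsi_\zeta(\Lambda(y,s))=\Lambda\big(y,s+\zeta(y)\beta(s)\big).
\end{equation}
The fixed smooth cut-off $\beta$ equals $1$ near $0$ and vanishes on $(-L,-\ell]$ for some $\ell\in(0,L)$. As usual, $\beta$ is understood to satisfy $1+\zeta\beta'>0$ for the displacements under consideration, so that $\bfPsi_\zeta$ is a diffeomorphism. Test-functions $\bfphi$ on $\mathcal O$ and $\phi$ on $\Gamma$ are carried to the deformed configuration by the Piola transform and its boundary counterpart,
\[
\mathcal J_\zeta\bfphi=\Big(\frac{\nabla\bfPsi_\zeta\,\bfphi}{\det\nabla\bfPsi_\zeta}\Big)\circ\bfPsi_\zeta^{-1},
\qquad
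\iota_\zeta\phi=\frac{\phi}{(\det\nabla\bfPsi_\zeta)\circ\bfvarphi}.
\]

\subsection{Test-functions in moving domains}
Let $V=\{\theta\in W^{2,2}(\Gamma):\int_\Gamma\theta\dy=0\}$.

\begin{lemma}\label{lem:test}
There is a linear map $\theta\mapsto\bfphi_\theta$ from $V$ to the solenoidal $C^1$ fields on $\mathcal O\cup S_L$ such that $\bfphi_\theta\circ\bfvarphi=(\theta/a)\,\bn$,
\begin{equation}\label{eq:testbound}
\|\bfphi_\theta\|_{W^{1,\infty}(\mathcal O\cup S_\alpha)}\le c(\alpha)\|\theta\|_{W^{2,2}}\qquad\text{for }0<\alpha<L,
\end{equation}
and, for every $\zeta$ as above,
\begin{equation}\label{eq:invariant}
\mathcal J_\zeta\bfphi_\theta=\bfphi_\theta\quad\text{in }\mathcal O_\zeta,\qquad\iota_\zeta(\theta/a)=\theta/J_\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta$ has mean zero, $\Theta(y)=\int_0^y\theta$ is periodic, and $\|\Theta\|_{C^2}\le c\|\theta\|_{W^{2,2}}$. Fix a smooth function $\chi$ which vanishes near $-L$ and equals $1$ on $[-\ell,L)$. Let $\perp$ be the rotation by a right angle that takes $\bt$ to $\bn$, and put
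\[
\bfphi_\theta=\big(\nabla\big[\chi(s(\bx))\,\Theta(y(\bx))\big]\big)^\perp\quad\text{in }S_L,\qquad\bfphi_\theta=0\quad\text{in }\mathcal O\setminus S_L .
\]
This field is solenoidal and satisfies \eqref{eq:testbound}. By \eqref{eq:J} the gradient of $y(\bx)$ is $\bt/J$. Hence
\begin{equation}\label{eq:field}
\bfphi_\theta(\Lambda(y,s))=\frac{\theta(y)}{J(y,s)}\,\bn(y)\qquad\text{for }-\ell\le s<L,
\end{equation}
and $s=0$ gives the boundary values.

Now let $\bx=\Lambda(y,s)$ with $-\ell\le s\le0$, and put $\tilde s=s+\zeta(y)\beta(s)$. The map $s\mapsto\tilde s$ is increasing and fixes $-\ell$, so $\tilde s\ge-\ell$. By \eqref{eq:J} and \eqref{eq:hanzawa},
\[
\nabla\bfPsi_\zeta(\bx)\,\bn=(1+\zeta\beta')\,\bn,\qquad
\det\nabla\bfPsi_\zeta(\bx)=(1+\zeta\beta')\,\frac{J(y,\tilde s)}{J(y,s)} .
\]
Together with \eqref{eq:field} this yields
\[
\frac{\nabla\bfPsi_\zeta\,\bfphi_\theta}{\det\nabla\bfPsi_\zeta}(\bx)=\frac{\theta(y)}{J(y,\tilde s)}\,\bn(y)=\bfphi_\theta(\bfPsi_\zeta(\bx)).
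\]
In the rest of $\mathcal O$ the map $\bfPsi_\zeta$ is the identity, so the first identity in \eqref{eq:invariant} follows. The second holds because the determinant equals $J_\zeta/a$ at $s=0$.
\end{proof}

\section{Stochastic framework and the main result}

\subsection{The noise}
For $N\in\mathbb N$ the coefficients chosen in \cite{BM} are
\begin{equation}\label{eq:sigma}
\sigma_k(y)=\frac{e^{\mathrm iky}}{(|k|\,\Sigma_N)^{1/2}}\quad\text{for }N\le|k|\le N^2,\qquad\Sigma_N=\sum_{N\le|k|\le N^2}\frac1{|k|},
\end{equation}
and $\sigma_k=0$ for all other $k$. Note that $\Sigma_N\ge\max\{1,2\log N\}$. The $W^k$ are complex Brownian motions with $W^{-k}=\overline{W^k}$ and $\langle W^k,W^l\rangle_t=2t\,\delta_{k,-l}$.

If $F$ is a real progressively measurable process with paths in $L^2(I\times\Gamma)$, then $\sum_k\int_0^t\int_\Gamma\sigma_kF\dy\dd W^k_r$ is a real continuous local martingale. By Bessel's inequality and $|\sigma_k|^2\le1/N$, its quadratic variation satisfies
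\begin{equation}\label{eq:qv}
2\int_0^t\sum_k\Big|\int_\Gamma\sigma_kF\dy\Big|^2\dr\le\frac{4\pi}{N}\int_0^t\|F\|_{L^2}^2\dr .
\end{equation}

\subsection{The stochastic system}
We always write $v=\partial_t\eta$. With \eqref{eq:strat} in It\^o form, the system of \cite{BM} reads
\begin{equation}\label{eq:system}
\begin{aligned}
&\partial_t\bu+(\bu\cdot\nabla)\bu=\Delta\bu-\nabla p+\bff,\qquad\Div\bu=0&&\text{in }I\times\Oeta,\\
&\dd v+\big(\partial_y^4\eta-(1+\gamma)\partial_y^2v+g_\eta-g\big)\dt=\sqrt\gamma\sum_k\sigma_k\,\partial_yv\dd W^k_t&&\text{in }I\times\Gamma,\\
&\bu\circ\bfvarphi_\eta=v\,\bn&&\text{on }I\times\Gamma,
\end{aligned}
\end{equation}
with $(\eta,v,\bu)(0)=(\eta_0,\eta_\star,\bu_0)$. Here $g_\eta=((\mathbb S\circ\bfvarphi_\eta)\bn_\eta)\cdot\bn\,|\partial_y\bfvarphi_\eta|$ and $\mathbb S=\nabla\bu+\nabla\bu^\top-p\,\mathbb I$. The data are deterministic, and of them we use only that
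\begin{equation}\label{eq:data}
\begin{gathered}
\bff\in L^2(I;L^2_{\mathrm{loc}}(\R^2)),\qquad g\in L^2(I\times\Gamma),\qquad\bu_0\in L^2(\mathcal O_{\eta_0}),\\
\eta_\star\in L^2(\Gamma),\qquad\eta_0\in W^{2,2}(\Gamma),\qquad\|\eta_0\|_{L^\infty}<L .
\end{gathered}
\end{equation}
The following is \cite[Definition 3.1]{BM}, without the requirement $\eta\in L^2(I;W^{2+s,2}(\Gamma))$ for $s<1/2$, which we do not need.

\begin{definition}[Weak martingale solution]\label{def:sol}
A weak martingale solution of \eqref{eq:system} consists of a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t),\mathbb P)$ with a complete right-continuous filtration, $(\mathfrak F_t)$-Brownian motions $(W^k)$ as above, and adapted processes $\eta$, $\bu$ with the following properties.
\begin{itemize}
\item[(a)] Almost surely the initial data are attained, $\Div\bu=0$, $\bu\circ\bfvarphi_\eta=v\bn$, and
\begin{gather*}
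\eta\in L^\infty(I;W^{2,2}(\Gamma))\cap W^{1,2}(I;W^{1,2}(\Gamma)),\qquad v\in C_w(\overline I;L^2(\Gamma)),\\
\bu\in L^2(I;W^{1,2}(\Oeta))\cap C_w(\overline I;L^2(\Oeta)).
\end{gather*}
\item[(b)] Let $\phi\in W^{2,2}(\Gamma)$, and let $\bfphi\in W^{1,2}(\mathcal O)$ be solenoidal with $\bfphi\circ\bfvarphi=\phi\bn$. With $\psi=\iota_\eta\phi$ and $\bfpsi=\mathcal J_\eta\bfphi$ we have, almost surely,
\begin{align*}
\dd\Big(\int_\Gamma v\psi\dy+\int_{\Oeta}\bu\cdot\bfpsi\dx\Big)
&=\int_\Gamma\big(v\,\partial_t\psi-(1+\gamma)\partial_yv\,\partial_y\psi-\partial_y^2\eta\,\partial_y^2\psi+g\psi\big)\dy\dt\\
&\quad+\int_{\Oeta}\big(\bu\cdot\partial_t\bfpsi+(\bu\otimes\bu-\nabla\bu):\nabla\bfpsi+\bff\cdot\bfpsi\big)\dx\dt\\
&\quad-\sqrt\gamma\sum_k\int_\Gamma\sigma_k\,v\,\partial_y\psi\dy\dd W^k_t .
\end{align*}
\item[(c)] Almost surely, for a.a.\ $t$, the energy
\[
\mathscr E(t)=\|v(t)\|_{L^2}^2+\|\partial_y^2\eta(t)\|_{L^2}^2+\|\bu(t)\|_{L^2(\Oeta)}^2+\int_0^t\big(\|\partial_yv\|_{L^2}^2+\|\nabla\bu\|_{L^2(\Oeta)}^2\big)\dr
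\]
satisfies
\[
\mathscr E(t)\le c_0\Big(\mathscr E(0)+\int_0^t\big(\|g\|_{L^2}^2+\|\bff\|_{L^2(\Oeta)}^2\big)\dr+\mathfrak M_t\Big),
\quad
\mathfrak M_t=\frac{\sqrt\gamma}2\sum_k\int_0^t\!\int_\Gamma v^2\,\partial_y\sigma_k\dy\dd W^k_r .
\]
\end{itemize}
\end{definition}

\begin{remark}\label{rem:def}
(i) The constant $c_0$ is the generic constant hidden in the symbol $\lesssim$ in \cite{BM}. It does not depend on $\gamma$, $N$ or the solution. This is what It\^o's formula gives: as $\sum_k|\sigma_k|^2=1$, the It\^o term is at most $\gamma\|\partial_yv\|_{L^2}^2$ and is absorbed by the additional viscosity.

(ii) A solution may live only until $\|\eta(t)\|_{L^\infty}$ reaches $L$. Such solutions are included, since we use (a)--(c) only up to the earlier time $\tau$ defined in \eqref{eq:tau}.

(iii) We have written the stochastic integral in (b) as in \cite{BM}. Testing \eqref{eq:system} directly gives the integrand $\sigma_k\,\partial_yv\,\psi$ in place of $-\sigma_k\,v\,\partial_y\psi$. The proof covers both forms.
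\end{remark}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\kappa\in(0,1)$ and $T>0$, let the data satisfy \eqref{eq:data}, and let $0<\delta<L-\|\eta_0\|_{L^\infty}$. There is $\gamma_0>0$ such that, for all $\gamma\ge\gamma_0$ and all $N\in\mathbb N$, every weak martingale solution of \eqref{eq:system} satisfies
\begin{equation}\label{eq:main}
\mathbb P\big(\|\eta-\eta_0\|_{L^\infty(I\times\Gamma)}<\delta\big)\ge1-\kappa .
\end{equation}
In particular, $\mathbb P\big(\|\eta\|_{L^\infty(I\times\Gamma)}<L\big)\ge1-\kappa$.
\end{theorem}

This contains \cite[Theorem 3.3]{BM}, which asserts the last inequality for some $\gamma$ and $N$ and assumes in addition that $\eta_0\in W^{3,2}$, $\eta_\star\in W^{1,2}$ and $\bu_0\in W^{1,2}$. Both theorems are statements about an arbitrary solution. Existence is a separate matter, treated for large $N$ in \cite[Theorem 3.2]{BM}, and plays no role here.

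The argument of \cite{BM} in fact chooses $\gamma$ independently of $\kappa$ and then takes $N$ large. Our estimates give this as well, with a rate.

\begin{proposition}\label{prop:modes}
Let $T$, the data and $\delta$ be as in Theorem \ref{thm:main}. There are $\gamma_1,C>0$ such that, for all $\gamma\ge\gamma_1$ and $N\ge2$, every weak martingale solution satisfies \eqref{eq:main} with $C\gamma/\log N$ in place of $\kappa$.
\end{proposition}

\section{Estimates up to a stopping time}

Fix $\gamma>0$, $N\in\mathbb N$ and a weak martingale solution. Put $w=\eta-\eta_0$ and $\alpha=\|\eta_0\|_{L^\infty}+\delta<L$. The paths of $\eta$ are continuous in $W^{1,2}(\Gamma)$, so
\begin{equation}\label{eq:tau}
\tau=T\wedge\inf\{t\ge0:\|w(t)\|_{L^\infty}\ge\delta\}
\end{equation}
is a positive stopping time, and $|\eta|\le\alpha$ up to time $\tau$.

\subsection{The energy bound}
Set
\[
K=1+\mathscr E(0)+\|g\|_{L^2(I\times\Gamma)}^2+\|\bff\|_{L^2(I\times(\mathcal O\cup S_L))}^2 ,
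\]
which depends only on the data. For $R>K$ let
\[
\tau_R=\tau\wedge\inf\{t\in[0,\tau]:K+\mathfrak M_t\ge R\}.
\]

\begin{lemma}\label{lem:energy}
We have $\mathbb P(\tau_R<\tau)\le K/R$. Almost surely, $\mathscr E(t)\le c_0R$ for a.a.\ $t\le\tau_R$.
\end{lemma}

\begin{proof}
Definition \ref{def:sol}(c) gives $0\le\mathscr E(t)\le c_0(K+\mathfrak M_t)$ for a.a.\ $t\le\tau$, which proves the second claim. It also shows that the continuous local martingale $K+\mathfrak M_{t\wedge\tau_R}$ takes values in $[0,R]$. It is therefore a martingale, and
\[
K=\mathbb E[K+\mathfrak M_{\tau_R}]\ge R\,\mathbb P(\tau_R<\tau).\qedhere
\]
\end{proof}

From now on, $\lesssim_R$ denotes an inequality up to a deterministic constant which may depend on $R$, $\delta$, $T$, $c_0$, the data and the geometry. The constant never depends on $\gamma$, $N$, the solution or the test-function.

Up to time $\tau_R$ the function $J_\eta=a+b\eta$ is bounded from below by $\min_{\Gamma\times[-\alpha,\alpha]}J>0$, and $\partial_t(1/J_\eta)=-bv/J_\eta^2$. Hence Lemma \ref{lem:energy} gives, for a.a.\ $t\le\tau_R$,
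\begin{equation}\label{eq:bounds}
\|\eta(t)\|_{W^{2,2}}+\|J_{\eta(t)}\|_{W^{2,2}}+\|1/J_{\eta(t)}\|_{W^{2,2}}+\int_0^{\tau_R}\|v\|_{W^{1,2}}^2\dr\lesssim_R1 .
\end{equation}
For $\theta\in V$, the function $\psi=\theta/J_\eta$ consequently satisfies
\begin{equation}\label{eq:psi}
\|\psi\|_{W^{m,2}}\lesssim_R\|\theta\|_{W^{m,2}}\quad(m=1,2),\qquad
\|\partial_t\psi\|_{W^{1,2}}\lesssim_R\|\theta\|_{W^{1,2}}\|v\|_{W^{1,2}} .
\end{equation}

\subsection{The viscous term}
For $\theta\in V$ and $t\le\tau_R$ define, path by path,
\[
A_t(\theta)=\int_0^t\int_\Gamma\partial_yv\;\partial_y(\theta/J_\eta)\dy\dr .
\]
This is continuous in $t$, and linear and continuous in $\theta$.

\begin{lemma}\label{lem:visc}
There is a random variable $Z\ge0$ with $\mathbb E[Z^2]\lesssim_R1/N$ such that, almost surely,
\begin{equation}\label{eq:visc}
|A_t(\theta)|\lesssim_R\varepsilon\,\|\theta\|_{W^{2,2}}\quad\text{for all $\theta\in V$ and $t\le\tau_R$},\qquad\text{where }\varepsilon=\frac1\gamma+\frac Z{\sqrt\gamma}.
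\end{equation}
\end{lemma}

\begin{proof}
Use the pair $(\theta/a,\bfphi_\theta)$ from Lemma \ref{lem:test} in Definition \ref{def:sol}(b). By \eqref{eq:invariant} we have $\psi=\theta/J_\eta$ and $\bfpsi=\bfphi_\theta$; in particular $\partial_t\bfpsi=0$. Solving for the viscous term, we obtain
\begin{equation}\label{eq:identity}
(1+\gamma)A_t(\theta)=B_t(\theta)+\sqrt\gamma\,M_t(\theta),
\end{equation}
where
\begin{align*}
B_t(\theta)&=-\Big[\int_\Gamma v\psi\dy+\int_{\Oeta}\bu\cdot\bfphi_\theta\dx\Big]_0^t+\int_0^t\int_\Gamma\big(v\,\partial_t\psi-\partial_y^2\eta\,\partial_y^2\psi+g\psi\big)\dy\dr\\
&\quad+\int_0^t\int_{\Oeta}\big((\bu\otimes\bu-\nabla\bu):\nabla\bfphi_\theta+\bff\cdot\bfphi_\theta\big)\dx\dr,\\
M_t(\theta)&=\sum_k\int_0^t\int_\Gamma\sigma_kF\dy\dd W^k_r,\qquad F=-v\,\partial_y\psi .
\end{align*}
In the variant of Remark \ref{rem:def}(iii) one has $F=\partial_yv\,\psi$ instead.

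Since $\Oeta\subset\mathcal O\cup S_\alpha$, the field $\bfphi_\theta$ and its gradient are bounded pointwise by \eqref{eq:testbound}. So the Cauchy--Schwarz inequality, Lemma \ref{lem:energy} and \eqref{eq:psi} give
\[
|B_t(\theta)|\lesssim_R\|\theta\|_{W^{2,2}}\qquad\text{for a.a.\ $t\le\tau_R$ and all $\theta\in V$.}
\]
For either form of $F$ we have $\|F\|_{L^2}\le c\|v\|_{W^{1,2}}\|\psi\|_{W^{1,2}}$. Doob's inequality and \eqref{eq:qv}, \eqref{eq:bounds}, \eqref{eq:psi} therefore yield
\[
\mathbb E\Big[\sup_{t\le\tau_R}|M_t(\theta)|^2\Big]\lesssim_R\frac1N\|\theta\|_{W^{1,2}}^2 .
\]

Let $(e_j)$ enumerate the functions $\cos(my)$ and $\sin(my)$, $m\ge1$, normalised in $W^{2,2}(\Gamma)$. They form an orthonormal basis of $V$, and $\sum_j\|e_j\|_{W^{1,2}}^2\le c\sum_mm^{-2}<\infty$. Hence
\[
Z^2=\sum_j\sup_{t\le\tau_R}|M_t(e_j)|^2\qquad\text{satisfies}\qquad\mathbb E[Z^2]\lesssim_R\frac1N .
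\]
Outside a single null set, \eqref{eq:identity} holds for all $e_j$. For a finite sum $\theta=\sum_j\theta_je_j$ and a.a.\ $t\le\tau_R$ it follows that
\[
(1+\gamma)|A_t(\theta)|\le|B_t(\theta)|+\sqrt\gamma\,\Big|\sum_j\theta_jM_t(e_j)\Big|\lesssim_R(1+\sqrt\gamma\,Z)\,\|\theta\|_{W^{2,2}} .
\]
Continuity of $A_t(\theta)$ in $t$ and in $\theta$ gives \eqref{eq:visc}.
\end{proof}

\subsection{The displacement}
The null set in Lemma \ref{lem:visc} does not depend on $\theta$. We may therefore fix a path and choose $\theta$ in terms of it.

\begin{lemma}\label{lem:disp}
Almost surely, $\sup_{t\le\tau_R}\|w(t)\|_{L^\infty}^2\lesssim_R\varepsilon$.
\end{lemma}

\begin{proof}
Put $h(t)=\|\partial_yw(t)\|_{L^2}$. Let $\theta\in V$ and $\psi=\theta/J_\eta$. Both $w$ and $\psi$ lie in $W^{1,2}(0,\tau_R;W^{1,2}(\Gamma))$, and $w(0)=0$. Integration by parts in time gives
\[
\int_\Gamma\partial_yw(t)\,\partial_y\psi(t)\dy=A_t(\theta)+\int_0^t\int_\Gamma\partial_yw\;\partial_y\partial_t\psi\dy\dr .
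\]
By \eqref{eq:visc}, \eqref{eq:psi} and \eqref{eq:bounds} we infer that
\begin{equation}\label{eq:key}
\int_\Gamma\partial_yw(t)\,\partial_y\psi(t)\dy\lesssim_R\varepsilon\,\|\theta\|_{W^{2,2}}+\|\theta\|_{W^{1,2}}\Big(\int_0^th^2\dr\Big)^{1/2}.
\end{equation}
Now fix a time $t\le\tau_R$ at which \eqref{eq:bounds} holds, and choose
\[
\theta=J_{\eta(t)}\big(w(t)-\mu\big),\qquad\mu=\frac{\int_\Gamma J_{\eta(t)}w(t)\dy}{\int_\Gamma J_{\eta(t)}\dy}.
\]
Then $\theta\in V$ and $\psi(t)=w(t)-\mu$, so the left-hand side of \eqref{eq:key} equals $h(t)^2$. As $\mu$ is a weighted mean of $w(t)$, we have $|\mu|\le\delta$, and $w(t)-\mu$ has a zero. Hence \eqref{eq:bounds} and \eqref{eq:poinc} give $\|\theta\|_{W^{2,2}}\lesssim_R1$ and $\|\theta\|_{W^{1,2}}\lesssim_Rh(t)$. By Young's inequality, \eqref{eq:key} becomes
\[
h(t)^2\lesssim_R\varepsilon+\int_0^th^2\dr .
\]
This holds for a.a.\ $t\le\tau_R$, and thus for all such $t$ because $h$ is continuous. Gr\"onwall's lemma yields $h^2\lesssim_R\varepsilon$ on $[0,\tau_R]$.

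It remains to use incompressibility. By the divergence theorem, the boundary condition and \eqref{eq:flux},
\[
0=\int_{\Oeta}\Div\bu\dx=\int_\Gamma J_\eta\,v\dy\qquad\text{for a.a. }t\le\tau_R .
\]
Integrating in time we get $\int_\Gamma\int_{\eta_0(y)}^{\eta(t,y)}J(y,s)\dd s\dy=0$. Since $J>0$, the function $w(t)$ must have a zero. Now \eqref{eq:poinc} gives $\|w(t)\|_{L^\infty}^2\le2\pi h(t)^2\lesssim_R\varepsilon$.
\end{proof}

\subsection{No contact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal B=\{\sup_{t\le\tau}\|w(t)\|_{L^\infty}\ge\delta\}$. Outside $\mathcal B$ we have $\tau=T$ and $\|w\|_{L^\infty(I\times\Gamma)}<\delta$, so it suffices to show $\mathbb P(\mathcal B)\le\kappa$. By Lemmas \ref{lem:visc} and \ref{lem:disp} there is a constant $C_R\ge1$, independent of $\gamma$, $N$ and the solution, such that $\mathbb E[Z^2]\le C_R/N$ and
\[
\delta^2\le C_R\Big(\frac1\gamma+\frac Z{\sqrt\gamma}\Big)\qquad\text{a.s. on }\mathcal B\cap\{\tau_R=\tau\}.
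\]
If $\gamma\ge2C_R/\delta^2$, then $Z\ge\delta^2\sqrt\gamma/(2C_R)$ on this event. Chebyshev's inequality gives
\begin{equation}\label{eq:final}
\mathbb P(\mathcal B)\le\mathbb P(\tau_R<\tau)+\frac{4C_R^3}{\delta^4\gamma N}\qquad\text{for }\gamma\ge\frac{2C_R}{\delta^2}.
\end{equation}
Take $R=2K/\kappa$. The first term is at most $\kappa/2$ by Lemma \ref{lem:energy}. The second is at most $\kappa/2$ for all $N\in\mathbb N$ once
\[
\gamma\ge\gamma_0=\max\Big\{\frac{2C_R}{\delta^2},\frac{8C_R^3}{\delta^4\kappa}\Big\}.
\]
Finally, $\|\eta\|_{L^\infty(I\times\Gamma)}<\|\eta_0\|_{L^\infty}+\delta<L$ outside $\mathcal B$.
\end{proof}

\subsection{High modes}
Theorem \ref{thm:main} is now proved. For Proposition \ref{prop:modes} we estimate the first term in \eqref{eq:final} differently, following the computation in the proof of \cite[Theorem 3.2]{BM}.

\begin{proof}[Proof of Proposition \ref{prop:modes}]
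Take $R=2K$ and $\gamma_1=\max\{1,2C_R/\delta^2\}$. By \eqref{eq:sigma}, the Cauchy--Schwarz inequality, Parseval's identity and $\|v\|_{L^\infty}^2\le c\|v\|_{L^2}\|v\|_{W^{1,2}}$,
\begin{align*}
\sum_k\Big|\int_\Gamma v^2\,\partial_y\sigma_k\dy\Big|^2
&\le\frac1{\Sigma_N}\sum_k|k|\,\Big|\int_\Gamma v^2e^{\mathrm iky}\dy\Big|^2\\
&\le\frac{2\pi}{\Sigma_N}\|v^2\|_{L^2}\|\partial_y(v^2)\|_{L^2}
\le\frac c{\log N}\|v\|_{L^2}^2\|v\|_{W^{1,2}}^2 .
\end{align*}
Lemma \ref{lem:energy} thus gives $\langle\mathfrak M\rangle_{\tau_R}\lesssim_R\gamma/\log N$. On $\{\tau_R<\tau\}$ we have $\mathfrak M_{\tau_R}=K\ge1$, and so
\[
\mathbb P(\tau_R<\tau)\le\mathbb E\big[\mathfrak M_{\tau_R}^2\big]\lesssim_R\frac\gamma{\log N}.
\]
Since $1/(\gamma N)\le\gamma/\log N$ for $\gamma\ge1$ and $N\ge2$, the claim follows from \eqref{eq:final}.
\end{proof}

\end{document}
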